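\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DFW}{\mathsf{DFW}}
\newcommand{\FW}{\mathsf{FW}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\DBW}{\mathsf{DBW}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\debt}{\mathsf{debt}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Runs are Long, Debts are Not:\\ Tight Bounds and Approximation for MDPs with Window Objectives}
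\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A window mean-payoff objective requires every loss along a run to be recovered within a bounded time. Brihaye et al.\ classified the threshold probability problem for such objectives in Markov decision processes. For the direct fixed variant, they left a gap between $\PSPACE$-hardness and membership in $\mathsf{EXPTIME}$.

We close this gap: the problem is $\PSPACE$-complete, and it is $\PP$-complete for Markov chains. We then give a deterministic fully polynomial-time approximation scheme. It builds a pure strategy with polynomial memory whose probabilities of success and of failure are both optimal up to a factor $1\pm\varepsilon$. Finally, we prove that the bounded variant is undecidable with five weight dimensions, both in Markov decision processes and in two-player games. This answers a question left open by Chatterjee et al.\ when they introduced window objectives.
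\end{abstract}

\noindent\textbf{Keywords:} Markov decision processes, window mean-payoff, approximation, undecidability.

\section{Introduction}\label{sec:intro}

\paragraph{Time bounds in controller synthesis.}
Games on graphs and \emph{Markov decision processes} (MDPs) describe a controller that faces an adversarial or a random environment. The classical mean-payoff objective constrains only the limit of a run, so it tolerates arbitrarily long periods of poor performance. Chatterjee, Doyen, Randour and Raskin~\cite{CDRR15} excluded such periods with \emph{window objectives}: from each position, the sum of weights must become non-negative within $\lambda$ steps. The size $\lambda$ is either given (\emph{fixed} variants) or only required to exist (\emph{bounded} variants). The condition is imposed either from the start (\emph{direct} variants) or from some point on.

\paragraph{Window objectives in MDPs.}
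Brihaye, Delgrange, Oualhadj and Randour~\cite{BDOR20} studied the \emph{threshold probability problem}: can the controller meet a window objective with probability at least $\alpha$? They placed all the variants they solved in $\mathsf P$ or in $\mathsf{NP}\cap\mathsf{coNP}$, except the direct fixed window mean-payoff objective. For that one they proved $\PSPACE$-hardness and gave an exponential algorithm, which stores the current sum of weights in the states. They also showed that optimal strategies need pseudo-polynomial memory. With several weight dimensions, they noted that the decidability of the bounded variant was open, as it had been since~\cite{CDRR15}.

\paragraph{Example.}
Take positive integers $k_1,\dots,k_m$ and $T$, in binary. A \emph{pass} starts with an action of weight $-1$, tosses $m$ fair coins, and ends with an action of weight $T+1$. The $i$-th toss consists of a branching action of weight $0$ followed by an action of weight $-k_i$ or $0$. A pass thus lasts $\lambda=2m+2$ steps, and it closes all its windows exactly when the total cost $X$ of the tosses is at most $T$. After each pass, the process enters a sink of weight $0$ with probability $\gamma=2^{-m}$, and otherwise starts again. With $q=\pr[X>T]$, all windows close in time with probability
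\[
\frac{(1-q)\gamma}{1-(1-q)(1-\gamma)}.
\]

There may be exponentially many sums inside a pass, but none of them is remembered between passes. This is the source of our exact algorithm. The example also shows why approximation is delicate. The probability above is $1$ for $q=0$ and less than $1/2$ for $q=2^{-m}$, so an exponentially small error in one pass can ruin the answer.

\paragraph{Our contributions.}
Table~\ref{tab} compares our results with the best bounds known to us. As in~\cite{BDOR20}, $\lambda$ is written in unary, and weights and probabilities in binary.
\begin{enumerate}
\item The threshold probability problem for direct fixed window mean-payoff objectives is in $\PSPACE$, hence $\PSPACE$-complete. For Markov chains it is $\PP$-complete (Thm.~\ref{thm:upper} and Thm.~\ref{thm:complete}).
\item The optimal probability has a fully polynomial-time approximation scheme (FPTAS). The error is relative, for success and for failure at once, and the scheme outputs a pure strategy with polynomial memory (Thm.~\ref{thm:fptas}).
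\item Bounded window mean-payoff objectives, direct or not, are undecidable in MDPs and in games with five dimensions and weights in $\{-1,0,1\}$ (Thm.~\ref{thm:gap} and Cor.~\ref{cor:undec}).
\end{enumerate}

\begin{table}[t]
\centering\small
\begin{tabular}{|l||l|l|}
\hline
mean-payoff variant & previously~\cite{BDOR20,CDRR15} & this paper\\
\hline\hline
DFW, MDPs & $\mathsf{EXPTIME}$, $\PSPACE$-hard & $\PSPACE$-complete\\
DFW, Markov chains & $\mathsf{EXPTIME}$, $\PP$-hard & $\PP$-complete\\
DFW, $\varepsilon$-optimal synthesis & pseudo-polynomial time and memory & FPTAS, polynomial memory\\
BW, several dimensions & non-primitive recursive hard & undecidable\\
\hline
\end{tabular}
\caption{Overview. DFW and BW stand for direct fixed window and bounded window.}\label{tab}
\end{table}

\paragraph{Comments on our results.}
The first two results come from one reduction. We cut runs into \emph{rounds} of at most $\lambda$ steps, and we treat a whole plan for a round as a single action. The resulting MDP has only one more state than the original one, but very many actions. The second result shows that both lower bounds of~\cite{BDOR20} for this variant, on time and on memory, disappear once an inverse-polynomial relative error is allowed.

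\paragraph{Related work.}
Bordais, Guha and Raskin~\cite{BGR19} optimize an expected window value. For its direct fixed version they also obtain $\PSPACE$-hardness and an exponential algorithm. Later work on stochastic games~\cite{DGG25} and on combined guarantees~\cite{GG26} targets the prefix-independent variants. The one-dimensional bounded variant is tied to mean-payoff games, for which recent preprints give polynomial algorithms (see~\cite{Com26} and its references). We do not use those algorithms.

Haase and Kiefer~\cite{HK15} proved that meeting a cost budget with a given probability is $\PSPACE$-complete in acyclic MDPs, and $\PP$-complete under Turing reductions in acyclic Markov chains. We evaluate a single round by their recursion. Our task is to handle infinitely many rounds.

Our FPTAS adapts three known ideas. Rounding a monotone value function gives approximation schemes over a \emph{finite} horizon~\cite{HKLOS14,GKMSVV11}. The ellipsoid method can be run with an approximate separation routine~\cite{KK82,Jan03}. Markov models are stable under small \emph{relative} changes of their probabilities~\cite{OCi93,Sol03}. The new step is a separation routine whose error has exactly the form that this stability tolerates.

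Bounded window games were known to be undecidable under partial observation~\cite{HPR18}. With perfect observation, the lower bound of~\cite{CDRR15} lets the opponent simulate a reset net while the controller checks its moves. We keep these roles and add the growing budget used to prove that boundedness of reset nets is undecidable~\cite{DFS98}.

\paragraph{Outline.}
Sect.~\ref{sec:prelim} and Sect.~\ref{sec:window} present the model and the objectives. Sect.~\ref{sec:fixed} introduces rounds and settles the exact complexity. Sect.~\ref{sec:approx} gives the approximation scheme, and Sect.~\ref{sec:multi} the undecidability proof. Sect.~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Markov decision processes.}
An MDP $\M=(S,A,\delta)$ has finite sets of states and actions. Each state $s$ has a non-empty set $A(s)$ of available actions, and $a\in A(s)$ leads to $t$ with rational probability $\delta(s,a,t)$. It is a \emph{Markov chain} (MC) if every $A(s)$ is a singleton. Actions carry weights $w\colon A\to\Z$. We let $n=|S|$, we let $W\ge1$ bound the absolute weights, and we let $D$ be the product of the denominators of the probabilities. Both $W$ and $D$ have polynomially many bits.

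A \emph{run} is an infinite sequence $s_0a_0s_1a_1\dots$ of transitions of positive probability. A \emph{history} $h$ is a finite prefix ending in a state $\Last(h)$. Its length is its number of actions.

\paragraph{Strategies.}
A strategy $\sigma$ maps histories to distributions over available actions. It is \emph{pure} if it never randomizes. Its \emph{memory} is the number of states of a Mealy machine implementing it. We write $\pr^\sigma_s$ for the induced measure on runs from $s$. An objective is met \emph{surely} if it contains every run consistent with $\sigma$. This is the same as winning the two-player game in which an opponent picks the successor of each action.

\paragraph{Decision problem.}
Given $\M$, a state $s_\init$, an objective $O$ and a rational $\alpha\in[0,1]$, the threshold probability problem asks whether $\pr^\sigma_{s_\init}[O]\ge\alpha$ for some $\sigma$.

\paragraph{Classical tools.}
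We use three published results.
\begin{itemize}
\item[(T1)] In an explicitly given MDP, a pure memoryless strategy maximizes the probability of avoiding a given state. This strategy and the optimal probabilities are computable in polynomial time, and the latter satisfy the Bellman equations~\cite[Ch.~10]{BK08}.
\item[(T2)] Suppose a polyhedron in $\mathbb R^n$ is defined by inequalities of encoding length at most $\varphi$ each. Given $n$, $\varphi$ and a strong separation oracle, a deterministic algorithm finds a point of the polyhedron or reports that it is empty, in oracle-polynomial time~\cite[Thm.~6.4.1]{GLS88}.
\item[(T3)] The class $\mathsf{GapP}$ of differences of $\#\mathsf P$ functions is closed under subtraction, uniform sums of exponentially many terms, and uniform products of polynomially many factors. If $f\in\mathsf{GapP}$, then $\{x\mid f(x)>0\}\in\PP$~\cite{FFK94}.
\end{itemize}

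\section{Window objectives}\label{sec:window}

\paragraph{Definitions.}
The window opened at position $i$ of a run \emph{closes} at the least $j>i$ with $\sum_{k=i}^{j-1}w(a_k)\ge0$, if there is one. The \emph{direct fixed window} objective $\DFW(\lambda)$ contains the runs in which every window closes within $\lambda$ steps. It is closed under taking suffixes. The \emph{fixed window} objective $\FW(\lambda)$ contains the runs that have a suffix in $\DFW(\lambda)$. The \emph{bounded} variants are $\BW=\bigcup_\lambda\FW(\lambda)$ and $\DBW=\bigcup_\lambda\DFW(\lambda)$.

\paragraph{Debts.}
For $d\in\mathbb N$, write $d\ominus a=\max(0,d-w(a))$. The \emph{debts} of a run are $d_0=0$ and $d_{j+1}=d_j\ominus a_j$. We write $\debt(h)$ for the last debt of a history $h$. The next lemma restates the inductive property of windows from~\cite{CDRR15}.

\begin{lem}\label{lem:debt}
A run is in $\DFW(\lambda)$ if and only if it has no $\lambda$ consecutive positions with positive debt.
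\end{lem}
\begin{proof}
By induction, $d_j\ge-\sum_{k=i}^{j-1}w(a_k)$ for all $i\le j$. So if $d_j=0$, every window opened before $j$ is closed by position $j$. This proves the ``if'' direction.

Conversely, suppose that $d_i=0$ and that the window opened at $i$ closes at $j\le i+\lambda$. Between $i$ and $j$ the debt is the opposite of the running sum, and therefore $d_j=0$. Since $d_0=0$, consecutive zeros of the debt are at most $\lambda$ steps apart.
\end{proof}

\section{Fixed case: one round at a time}\label{sec:fixed}

Throughout Sect.~\ref{sec:fixed} and Sect.~\ref{sec:approx}, we fix $\M$ and $\lambda$, and we set
\[
v_s=\sup_\sigma\pr^\sigma_s[\DFW(\lambda)],\qquad \Win=\{s\in S\mid v_s=1\},\qquad B=(2D^\lambda)^n.
\]
The number $B$ has polynomially many bits.

\subsection{Reduction}

\paragraph{Rounds.}
Let $S_\bot=S\cup\{\bot\}$, where $\bot$ stands for failure. Vectors $x\in[0,1]^S$ are always extended by $x_\bot=0$.

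\begin{defi}
A \emph{round} from $s$ is a deterministic plan $\tau$ which, after each history $h$ from $s$, either plays an available action, \emph{commits}, or \emph{aborts}. It plays at least one and at most $\lambda$ actions, and it may commit only if $\debt(h)=0$. Its \emph{outcome} is $\Last(h)$ if it commits after $h$, and $\bot$ if it aborts.
\end{defi}

Let $R(s)$ be the finite set of rounds from $s$, and let $P_\tau$ be the distribution of the outcome of $\tau$. The entries of $P_\tau$ are multiples of $D^{-\lambda}$. For $x\in[0,1]^S$, define
\[
F(x)_s=\max_{\tau\in R(s)}P_\tau\cdot x.
\]

Optimizing over rounds is a finite-horizon problem. For $y\in\mathbb R^{S_\bot}$, let $\op{stop}(s,d)$ be $\max(y_s,y_\bot)$ if $d=0$, and $y_\bot$ otherwise. For $k=\lambda,\dots,0$, let $g_k(s,d)$ be the largest of the following \emph{options}:
\begin{equation}\label{eq:rec}
\op{stop}(s,d)\ \text{ if }k\ge1,\qquad\quad
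\sum_{t\in S}\delta(s,a,t)\,g_{k+1}(t,d\ominus a)\ \text{ for }a\in A(s),\text{ if }k<\lambda.
\end{equation}
Backward induction gives $g_0(s,0)=\max_{\tau\in R(s)}P_\tau\cdot y$.

\paragraph{Selections.}
A \emph{selection} $\pi$ picks a round $\tau_s\in R(s)$ for every state $s$. It defines an MC $P_\pi$ on $S_\bot$ in which $\bot$ is absorbing. Let $p^\pi_s$ be the probability that this MC avoids $\bot$ forever from $s$.

A selection also defines a pure strategy $\sigma_\pi$ in $\M$. From $s$ it plays $\tau_s$, after a commit in $t$ it starts $\tau_t$, and after an abort it plays a fixed action in each state. As long as no round aborts, each round starts and ends with debt zero. By Lem.~\ref{lem:debt},
\begin{equation}\label{eq:sel}
p^\pi_s\le\pr^{\sigma_\pi}_s[\DFW(\lambda)]\le v_s.
\end{equation}

\begin{lem}\label{lem:fix}
The following assertions hold.
\begin{enumerate}
\item[(a)] If $x\in[0,1]^S$ and $x\le F(x)$, then $x\le p^\pi\le v$ for some selection $\pi$.
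\item[(b)] We have $v\le F(v)$.
\item[(c)] The value $v$ is attained by a strategy, and its entries are rationals with a common denominator at most $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\pi$ pick rounds that attain $F(x)$. Then $x\le P_\pi x$, so $x\le P_\pi^mx\le P_\pi^m\mathbf 1_S$ for all $m$. The last vector tends to $p^\pi$, and \eqref{eq:sel} concludes.

(b) Take $y=v$ in~\eqref{eq:rec}, and fix a strategy and a starting state $s$. Consider a history $h$ of positive probability and of length $k\le\lambda$, whose debts at positions $1,\dots,k-1$ are positive. We claim that the probability of $\DFW(\lambda)$ given $h$ is at most $g_k(\Last(h),\debt(h))$.

If $k\ge1$ and $\debt(h)=0$, this probability is at most $v_{\Last(h)}$, by closure under suffixes. If $k=\lambda$ and $\debt(h)>0$, it is zero by Lem.~\ref{lem:debt}. Otherwise we average over the next transition and use backward induction. The case $k=0$ gives $v_s\le F(v)_s$.

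(c) By (a) and (b), $v=p^\pi$ for some $\pi$, and $\sigma_\pi$ is optimal by~\eqref{eq:sel}. So $1-v$ is the vector of probabilities of reaching $\bot$ in $P_\pi$. It vanishes on the states that cannot reach $\bot$. On the other states of $S$ it solves a non-singular linear system whose matrix is the restriction of $I-P_\pi$. After multiplication by $D^\lambda$, this system is integral and the rows of its matrix have $\ell_1$-norm at most $2D^\lambda$. Its determinant is thus at most $B$ in absolute value, and Cramer's rule concludes.
\end{proof}

\subsection{Complexity}

\paragraph{Upper bounds.}
The vector $v$ is short, and it can be checked one round at a time.

\begin{thm}\label{thm:upper}
The threshold probability problem for direct fixed window mean-payoff objectives is
\begin{enumerate}
\item[(a)] in $\PSPACE$ for MDPs;
\item[(b)] in $\PP$ for MCs.
\end{enumerate}
\end{thm}
\begin{proof}
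(a) Enumerate all $x\in[0,1]^S$ whose entries have a common denominator $Q\le B$. Accept if one of them satisfies $x\le F(x)$ and $x_{s_\init}\ge\alpha$. This is sound by Lem.~\ref{lem:fix}(a), and complete by Lem.~\ref{lem:fix}(b,c). To compute $F(x)$, evaluate~\eqref{eq:rec} depth first. The recursion has depth $\lambda$, the debts are at most $\lambda W$, and all values are multiples of $1/(QD^\lambda)$ in $[0,1]$. Polynomial space therefore suffices.

(b) Let $P$ be the MC of the selection whose rounds commit at the first return to debt zero, and abort if there is none within $\lambda$ steps. By Lem.~\ref{lem:debt}, $v$ is exactly the probability of avoiding $\bot$ in $P$. The set $\Win$ is computable in polynomial time (Lem.~\ref{lem:win} below, which does not use this theorem). We may assume that $s_\init$ lies in $U=S\setminus\Win$.

In $P$, the set $\Win$ cannot be left, and $\bot$ is reachable from every state of $U$. So the restriction $P_U$ has spectral radius less than $1$. Hence $\det(I-zP_U)$ does not vanish for $z\in[0,1]$, and $\det(I-P_U)>0$. The restriction of $v$ to $U$ solves $Nv=b$, where $N=D^\lambda(I-P_U)$ and $b_s=D^\lambda P(s,\Win)$.

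A step of $\M$ can be simulated from a uniform sample in $\{1,\dots,D\}$. Thus $D^\lambda P(s,t)$ counts the sequences of $\lambda$ samples for which the round from $s$ has outcome $t$. This is a $\#\mathsf P$ function, so the entries of $N$ and $b$ are uniformly in $\mathsf{GapP}$. Let $N'$ be $N$ with column $s_\init$ replaced by $b$. By the Leibniz formula and (T3), $\det N$ and $\det N'$ are in $\mathsf{GapP}$. Writing $\alpha=p/q$, Cramer's rule shows that $v_{s_\init}\ge\alpha$ if and only if $q\det N'-p\det N+1>0$. This is a $\PP$ predicate by (T3).
\end{proof}

\paragraph{Lower bounds.}
For MDPs, the matching bound is already known. For MCs, the hardness noted in~\cite{BDOR20} comes from~\cite{HK15}, where it holds under Turing reductions. We give a many-one reduction.

\begin{thm}\label{thm:complete}
The threshold probability problem for direct fixed window mean-payoff objectives is $\PSPACE$-complete for MDPs and $\PP$-complete for MCs, under polynomial-time many-one reductions.
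\end{thm}
\begin{proof}
$\PSPACE$-hardness, with $\lambda$ in unary, is proved in~\cite[Sect.~4.2]{BDOR20}.

Deciding whether a 3-CNF formula has at least $K$ models is $\PP$-complete~\cite{Sim77}. The textbook reduction to subset sum, with slack digits $1$ and $2$ and target digit $4$ for each clause~\cite{CLRS}, preserves the number of solutions. So it is $\PP$-hard to decide whether at least $K\le2^m$ subfamilies of $k_1,\dots,k_m$ have sum $T$, where $T\le\Sigma=\sum_ik_i$.

Build an MC from one pass of the example in Sect.~\ref{sec:intro}. The first action leads, with probability $1/2$ each, to two copies of the rest of the pass. Their last actions have weights $T+1$ and $\Sigma-T+1$, and lead to the sink. Since $X$ and $\Sigma-X$ have the same distribution, $\DFW(2m+2)$ has probability
\[
\tfrac12\pr[X\le T]+\tfrac12\pr[X\ge T]=\tfrac12+\tfrac12\pr[X=T].
\]
It remains to take $\alpha=1/2+K/2^{m+1}$.
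\end{proof}

\section{Approximation: close enough is cheap}\label{sec:approx}

We would like to solve the linear program of the MDP whose actions are the rounds. It has $n$ variables, but finding a violated constraint means optimizing over rounds, which is hard. We first solve this subproblem approximately. We then show that its errors do not accumulate, however many rounds are played.

\subsection{Optimizing one round}

The key property is that $g_k(s,d)$ is non-increasing in $d$. This is why a round is allowed to continue when its debt is zero.

\begin{exa}
Suppose that two actions of weight $1$ lead from $s$ to $t$ and then to $u$, and that $y_u=1$ and $y_t=y_\bot=0$. If rounds had to stop as soon as the debt vanished, a debt of $1$ in $s$ would be worth $0$, while a debt of $2$ would be worth $1$.\hfill$\triangleleft$
\end{exa}

Below, $|y|$ denotes the vector of absolute values of $y$.

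\begin{lem}\label{lem:oracle}
Given $r\in S$, $y\in\mathbb Q^{S_\bot}$ and a rational $c\in(0,1]$, one can compute a round $\tau\in R(r)$ such that
\[
P_\tau\cdot y\ \ge\ P_{\tau'}\cdot y-c\,P_{\tau'}\cdot|y|\qquad\text{for all }\tau'\in R(r).
\]
The algorithm outputs a finite automaton for $\tau$ and the exact distribution $P_\tau$. It runs in time polynomial in the input size and $1/c$.
\end{lem}
\begin{proof}
After scaling, we may assume that $y$ is integral. Let $Y\ge1$ be the least integer bounding its absolute values. Let $b$ be the least integer for which $\eta=2^{1-b}$ is at most $c/(2\lambda)$.

\emph{Rounding.} For $1\le k\le\lambda$, put
\[
\Gamma_k=\{m\,2^jD^{k-\lambda}\mid m\in\Z,\ |m|\le2^b,\ j\in\mathbb N\}.
\]
For $u\in D^{k-\lambda}\Z$, let $\lfloor u\rfloor_k$ be the largest element of $\Gamma_k$ not exceeding $u$. This map is monotone, and
\begin{equation}\label{eq:round}
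u-\eta|u|\le\lfloor u\rfloor_k\le u.
\end{equation}
To see this, let $z=D^{\lambda-k}u$. If $|z|\le2^b$, then $u\in\Gamma_k$. Otherwise, choose $j$ with $2^{b+j-1}<|z|\le2^{b+j}$ and take $m=\lfloor z/2^j\rfloor$. Then $|m|\le2^b$ and $0\le z-m2^j<2^j<\eta|z|$.

For $k=\lambda,\dots,0$ and $0\le d\le kW$, let $H_k(s,d)$ be the largest option in~\eqref{eq:rec}, with $G_{k+1}$ in place of $g_{k+1}$. For $k\ge1$, let $G_k(s,d)=\lfloor H_k(s,d)\rfloor_k$. By backward induction, $H_k$ takes values in $D^{k-\lambda}\Z$, and both $H_k$ and $G_k$ are non-increasing in $d$.

\emph{Running time.} For $k\ge1$ we have $-Y\le H_k\le Y$, the lower bound being given by the stopping option. So $G_k$ takes values in $\Gamma_k\cap[-2Y,Y]$, a set with $O(2^b\log(2YD^\lambda))$ elements. Since $2^b=O(\lambda/c)$, each $G_k(s,\cdot)$ is a monotone step function with polynomially many steps. Let $E_k(s)$ be the set of right endpoints of these steps. Once level $k+1$ is stored, $G_k(s,d)$ can be evaluated in polynomial time for any $d$. So $E_k(s)$ and the corresponding values can be found by binary search.

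\emph{The round $\tau$.} Its configurations are triples $(s,k,e)$, where $e$ is an upper bound on the true debt. It starts in $(r,0,0)$. In $(s,k,e)$, it picks an option that attains $H_k(s,e)$.
\begin{itemize}
\item If this is the stopping option, it commits when $e=0$ and $y_s\ge y_\bot$. Otherwise it aborts.
\item If this is an action $a$ and the successor is $t$, it moves to $(t,k+1,e')$, where $e'$ is the least element of $E_{k+1}(t)$ with $e'\ge e\ominus a$.
\end{itemize}
The true debt never exceeds $e$, so every commit is legal. Moreover, $G_{k+1}(t,e')=G_{k+1}(t,e\ominus a)$ and $G_{k+1}\le H_{k+1}$. By backward induction, the expected $y$-value of the outcome from $(s,k,e)$ is at least $H_k(s,e)$. In particular, $P_\tau\cdot y\ge H_0(r,0)$. The configurations form an acyclic MC of polynomial size, from which $P_\tau$ is computed exactly.

\emph{Error.} Fix $\tau'\in R(r)$, and let the random variable $Z$ be the $y$-value of its outcome. Put $c_k=(1+\eta)^{\lambda-k+1}-1$, so that $c_{\lambda+1}=0$ and $c_k=c_{k+1}+\eta(1+c_{k+1})$. Consider a history $h$ of length $k$ that $\tau'$ can produce, with last state $s$ and debt $d$. We show by backward induction that
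\[
H_k(s,d)\ge\E\big[Z-c_{k+1}|Z|\bigm|h\big],\qquad\text{and}\qquad G_k(s,d)\ge\E\big[Z-c_k|Z|\bigm|h\big]\ \text{ if }k\ge1.
\]
If $\tau'$ stops after $h$, the first inequality holds because $Z\le\op{stop}(s,d)$. If $\tau'$ plays an action, it follows by averaging the second inequality at level $k+1$.

Now let $u$ be the right-hand side of the first inequality. We have $|u|\le(1+c_{k+1})\E[\,|Z|\mid h]$. The map $z\mapsto z-\eta|z|$ is increasing, so \eqref{eq:round} gives $G_k(s,d)\ge u-\eta|u|$. This yields the second inequality.

Finally, $c_1\le\exp(c/2)-1\le c$. Hence $H_0(r,0)\ge\E[Z-c|Z|]$, as required.
\end{proof}

The states of value one can be found by solving a window game~\cite{BDOR20,CDRR15}. We need the witnesses in the form of rounds, and Lem.~\ref{lem:oracle} provides them.

\begin{lem}\label{lem:win}
In polynomial time, one can compute $\Win$ and, for each $s\in\Win$, a round $\tau\in R(s)$ with $P_\tau(\Win)=1$.
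\end{lem}
\begin{proof}
For $X\subseteq S$, let $\Phi(X)$ be the set of states $s\in X$ having a round with $P_\tau(X)=1$. Apply Lem.~\ref{lem:oracle} with $c=1$, and with $y$ equal to $0$ on $X$ and to $-1$ elsewhere. If such a round exists, the returned round has $P_\tau\cdot y\ge0$, so it is one too. Thus $\Phi(X)$ is computable in polynomial time, with witnesses.

Iterating the monotone map $\Phi$ from $S$ gives its greatest fixed point $X^*$ in at most $n$ steps. Since $\mathbf 1_{X^*}\le F(\mathbf 1_{X^*})$, Lem.~\ref{lem:fix}(a) gives $X^*\subseteq\Win$. Lem.~\ref{lem:fix}(b) gives $\Phi(\Win)=\Win$, so $\Win\subseteq X^*$.
\end{proof}

\subsection{Approximate certificates}

We will apply Lem.~\ref{lem:oracle} to the \emph{differences} $y_t=x_t-x_s$. A round that mostly returns to states of the same value then causes little error. This suggests the following notion.

\begin{defi}
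Let $0<c<1$. A vector $x\in[0,1]^S$ is a \emph{$c$-certificate} if it equals $1$ on $\Win$ and, for all $s\notin\Win$ and $\tau\in R(s)$,
\[
\sum_{t\in S_\bot}P_\tau(t)\big((x_t-x_s)-c\,|x_t-x_s|\big)\le0.
\]
\end{defi}

\begin{lem}\label{lem:cert}
Let $x$ be a $c$-certificate and let $\theta=(1-c)/(1+c)$. For every $s\in S$,
\[
x_s\ge\theta^nv_s\qquad\text{and}\qquad1-x_s\le\theta^{-n}(1-v_s).
\]
\end{lem}
\begin{proof}
We remove the error term by a concave change of scale. Let $0=u_0<\dots<u_m=1$ be the distinct elements of $\{0,1\}\cup\{x_s\mid s\in S\}$, so that $m\le n+1$. Let $\psi$ be the continuous function on $[0,1]$ with $\psi(0)=0$ and slope $\theta^{i-1}$ on $[u_{i-1},u_i]$. It is concave, and its slopes lie in $[\theta^n,1]$.

Suppose that $x_s=u_i$. Let $t\in S_\bot$ and $\Delta=x_t-x_s$. By concavity, $\psi(x_t)-\psi(x_s)$ is at most $\theta^i\Delta$ if $\Delta\ge0$, and at most $\theta^{i-1}\Delta$ if $\Delta\le0$. In both cases,
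\[
\psi(x_t)-\psi(x_s)\le\frac{\theta^{i-1}}{1+c}\,(\Delta-c|\Delta|).
\]
Define $x'_t=\psi(x_t)/\psi(1)$. Then $x'=1$ on $\Win$ and $x'_\bot=0$. Averaging the last inequality gives $P_\tau\cdot x'\le x'_s$ for all $s\notin\Win$ and $\tau\in R(s)$.

We claim that $v\le x'$. Otherwise, let $\mu=\max_s(v_s-x'_s)>0$, and let $X$ be the set of states attaining this maximum. It is non-empty and disjoint from $\Win$. For $s\in X$, Lem.~\ref{lem:fix}(b) provides a round $\tau$ with $v_s\le P_\tau\cdot v$. Then
\[
\mu=v_s-x'_s\le P_\tau\cdot(v-x')\le\mu,
\]
which forces $P_\tau(X)=1$. So $\mathbf 1_X\le F(\mathbf 1_X)$, and Lem.~\ref{lem:fix}(a) gives $X\subseteq\Win$, a contradiction.

The bounds on the slopes give $x'_s\le\theta^{-n}x_s$ and $1-x'_s\ge\theta^n(1-x_s)$. Together with $v\le x'$, they prove the lemma.
\end{proof}

\subsection{Memory requirements and complexity}

\paragraph{Algorithm.}
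For a proposed bound $\beta$, we search for a certificate. If the search fails, the rounds met along the way contain a good strategy.

\begin{lem}\label{lem:test}
Given rationals $\beta\in[0,1]$ and $c\in(0,1)$, one can compute, in time polynomial in the input size and $1/c$, either
\begin{enumerate}
\item[(i)] a $c$-certificate $x$ with $x_{s_\init}\le\beta$, or
\item[(ii)] a selection $\pi$, given by automata and their outcome distributions, with $p^\pi_{s_\init}>\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
For a set $\mathcal T$ of rounds, let $\mathcal K(\mathcal T)$ be the polyhedron defined by the \emph{basic} constraints
\[
x\in[0,1]^S,\qquad x_s=1\ \text{ for }s\in\Win,\qquad x_{s_\init}\le\beta,
\]
and by $x_s\ge P_\tau\cdot x$ for all $s\notin\Win$ and $\tau\in\mathcal T\cap R(s)$. Let $\mathcal K$ be the polyhedron obtained from the set of all rounds. The entries of each $P_\tau$ are multiples of $D^{-\lambda}$, so one polynomial bound $\varphi$ covers the encoding length of all these constraints.

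Run the algorithm (T2) with this $\varphi$. We may assume that it queries any point before returning it. Answer a query $x$ as follows.
\begin{enumerate}
\item If $x$ violates a basic constraint, return that constraint.
\item Otherwise, for each $s\notin\Win$, apply Lem.~\ref{lem:oracle} from $s$ with $y_t=x_t-x_s$ for $t\in S_\bot$. If some returned round $\tau$ has $P_\tau\cdot y>0$, record $\tau$ and return its constraint, which $x$ violates.
\item If there is no such round, halt. By Lem.~\ref{lem:oracle}, $x$ is a $c$-certificate, so (i) holds.
\end{enumerate}
Until it halts, this procedure answers as an exact separation oracle for $\mathcal K$ could. Hence the queries have polynomial number and size, and the total time is polynomial.

Suppose that step 3 is never reached. Then the algorithm reports emptiness. Let $\mathcal T$ contain the recorded rounds and the rounds of Lem.~\ref{lem:win}. Add, for each state, a round that plays one action and aborts. All our answers were also correct for $\mathcal K(\mathcal T)$, so $\mathcal K(\mathcal T)$ is empty.

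Apply (T1) to the explicit MDP on $S_\bot$ whose actions are the rounds in $\mathcal T$. We obtain a selection $\pi$ that maximizes the probability of avoiding $\bot$. The vector $p^\pi$ equals $1$ on $\Win$ and satisfies the Bellman equations. It therefore satisfies every constraint of $\mathcal K(\mathcal T)$, except possibly $x_{s_\init}\le\beta$. By emptiness it violates that one, so (ii) holds.
\end{proof}

\begin{thm}\label{thm:fptas}
Given an MDP, a state $s=s_\init$, a window size $\lambda$ and a rational $\varepsilon\in(0,1)$, one can compute a pure strategy $\sigma$ and a rational $p\le\pr^\sigma_s[\DFW(\lambda)]$ such that
\[
p\ge(1-\varepsilon)\,v_s\qquad\text{and}\qquad1-p\le(1+\varepsilon)(1-v_s).
\]
The algorithm is deterministic. Its running time and the memory of $\sigma$ are polynomial in the binary size of the input, in $\lambda$ and in $1/\varepsilon$.
\end{thm}
\begin{proof}
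If $s\in\Win$, use the rounds of Lem.~\ref{lem:win} and $p=1$. Otherwise, let $c=\varepsilon/(16n)$ and $\gamma=\varepsilon/(2B)$. We have $\theta^{-1}\le1+4c$, so $\theta^{-n}\le\exp(\varepsilon/4)\le1+\varepsilon/2$ and $\theta^n\ge1-\varepsilon/2$.

We maintain an interval $[\beta_0,\beta_1]$, a selection $\pi$ with $p^\pi_s\ge\beta_0$, and a $c$-certificate $x$ with $x_s\le\beta_1$. Initially the interval is $[0,1]$, the rounds of $\pi$ play one action and abort, and $x=\mathbf 1_S$. Applying Lem.~\ref{lem:test} to the midpoint halves the interval. After $\lceil\log_2(1/\gamma)\rceil$ applications, which is polynomially many, the number $p=p^\pi_s$ satisfies $p\ge x_s-\gamma$. Lem.~\ref{lem:cert} then gives
\[
p\ge(1-\varepsilon/2)v_s-\gamma\qquad\text{and}\qquad1-p\le(1+\varepsilon/2)(1-v_s)+\gamma.
\]
By Lem.~\ref{lem:fix}(c), we have $1-v_s\ge1/B$, and either $v_s=0$ or $v_s\ge1/B$. Both claimed bounds follow, the first being trivial if $v_s=0$.

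We output $\sigma=\sigma_\pi$, which achieves at least $p$ by~\eqref{eq:sel}. Its memory consists of the $n$ automata of $\pi$ and one further state, used after an abort.
\end{proof}

\paragraph{Lower bounds.}
The dependence on the precision cannot be made polylogarithmic.

\begin{prop}
Unless $\mathsf P=\PSPACE$, no algorithm approximates $v_{s_\init}$ within additive error $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$.
\end{prop}
\begin{proof}
Let $\alpha$ have denominator $q$. By Lem.~\ref{lem:fix}(c), either $v_{s_\init}\ge\alpha$ or $v_{s_\init}\le\alpha-1/(qB)$. An approximation within $1/(3qB)$ would thus solve the problem of Thm.~\ref{thm:complete}.
\end{proof}

\section{The case of several dimensions}\label{sec:multi}

We now let weights be vectors. Following~\cite{CDRR15}, $\DFW(\lambda)$ requires the one-dimensional condition in each dimension separately. The objectives $\FW(\lambda)$, $\BW$ and $\DBW$ are derived from it as before. Each dimension has its own debt, to which Lem.~\ref{lem:debt} applies. We use these debts as counters.

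\subsection{Reset programs}

A \emph{two-counter machine} starts at an instruction $q_0$ with $z_1=z_2=0$. Each instruction halts, increments a counter, or tests a counter for zero and decrements it if it is positive. Whether such a machine halts is undecidable~\cite{Min67}. We assume that $q_0$ is not a halting instruction.

A \emph{reset program} is a finite graph of locations whose edges carry sequences of operations $\op{inc}\,z$, $\op{dec}\,z$ and $\op{reset}\,z$. Counters range over $\mathbb N$, and $\op{dec}\,z$ is possible only if $z>0$. An \emph{execution} starts in $q_0$ with all counters zero and performs operations one at a time along a path. It may stop anywhere.

The next lemma adapts the budget construction of~\cite{DFS98}. Boundedness alone would not suffice for us: every counter must also return to zero regularly.

\begin{lem}\label{lem:prog}
From a two-counter machine $\mathcal C$, one can compute a reset program with counters $z_1,z_2,f,u$ that has the following properties.
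\begin{enumerate}
\item[(a)] If $\mathcal C$ halts, there is a number $L$ such that, in every execution, each counter is always at most $L$ and is zero at least once in any $L$ consecutive configurations.
\item[(b)] If $\mathcal C$ does not halt, then $f$ is unbounded along some infinite execution.
\end{enumerate}
\end{lem}
\begin{proof}
The counter $f$ holds fuel, and $u$ holds used tokens. The locations are the instructions of $\mathcal C$ and a new location $\op{back}$. The edges are as follows.
\begin{center}\small
\begin{tabular}{l|l|l}
source & operations & target\\\hline
increment of $z_i$ & $\op{dec}\,f;\ \op{inc}\,z_i$ & next instruction\\
test of $z_i$ & $\op{dec}\,f;\ \op{inc}\,u;\ \op{reset}\,z_i$ & zero branch\\
test of $z_i$ & $\op{dec}\,f;\ \op{inc}\,u;\ \op{dec}\,z_i;\ \op{inc}\,u$ & positive branch\\
any non-halting instruction & $\op{reset}\,f$ & $\op{back}$\\
$\op{back}$ & $\op{dec}\,z;\ \op{inc}\,f$ \ (one edge for each $z\in\{z_1,z_2,u\}$) & $\op{back}$\\
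$\op{back}$ & $\op{reset}\,z_1;\ \op{reset}\,z_2;\ \op{reset}\,u;\ \op{inc}\,f$ & $q_0$
\end{tabular}
\end{center}
The first three rows are the \emph{simulation edges}. The last edge cuts executions into \emph{phases}. Each phase starts in $q_0$ with $z_1=z_2=u=0$ and some \emph{budget} $f=\ell$. Each edge preserves the sum of the counters, except for the tokens destroyed by resets and for the final $\op{inc}\,f$. So the next budget is $\ell+1$ minus the number of tokens destroyed in the phase.

(b) With budget $\ell$, simulate $\ell$ steps of $\mathcal C$ faithfully, go to $\op{back}$, and move all tokens to $f$. Nothing is destroyed, so the next budget is $\ell+1$. Repeat forever.

(a) Suppose that $\mathcal C$ halts after exactly $N$ steps. We show by induction that every budget is at most $N$. The first budget is $0$, and a budget $\ell<N$ is followed by one that is at most $N$.

Consider a complete phase with budget $N$, and suppose that it destroys no token. Then it takes a zero branch only when the tested counter is zero, so its simulation is faithful. It also goes to $\op{back}$ with $f=0$, hence after exactly $N$ simulation edges. But at that point it is at a halting instruction, which has no outgoing edge. So some token is destroyed, and the next budget is at most $N$.

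It follows that no counter ever exceeds $N$. A phase, complete or not, has at most $N$ simulation edges, at most $N$ loops on $\op{back}$, and at most two other edges. It thus has at most $8(N+1)$ operations. Every complete phase resets every counter, so $L=24(N+1)$ works.
\end{proof}

\subsection{Reduction}

Subdivide the edges of the program so that each carries one operation. We build an MDP $\M_{\mathcal C}$ with initial state $q_0$ and dimensions $z_1,z_2,f,u,\op{aux}$. Chance proposes the operations, and the controller carries out the resets and checks the decrements. All distributions are uniform over the listed successors, and all unmentioned weights are zero.

\paragraph{Clearing gadget.}
For a set $I$ of counters and a location $q'$, the gadget $\op{Clear}(I,q')$ has states $t_0,t_1,t_2$ and is entered at $t_0$.
\begin{itemize}
\item In $t_0$, the only action has weight $+1$ in $\op{aux}$ and leads to $t_1$.
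\item In $t_1$, the only action has weight $-1$ in $\op{aux}$ and leads to $t_2$.
\item In $t_2$, the action $\op{pay}$ has weight $+1$ in each dimension of $I$ and leads to $t_2$ or $t_0$. The action $\op{leave}$ has weight $+1$ in $\op{aux}$ and leads to $q'$.
\end{itemize}
The possible return to $t_0$ reopens a window in $\op{aux}$. Without it, the controller could satisfy $\BW$ by paying forever.

\paragraph{The MDP.}
It consists of the following parts.
\begin{itemize}
\item The \emph{restart gadget} is a copy of $\op{Clear}(\{z_1,z_2,f,u\},q_0)$.
\item Each location $q$ is a state with one action. Its successors are the entry of the restart gadget and the entries of the gadgets of all edges leaving $q$.
\item The gadget of an edge $(q,\op{inc}\,z,q')$ is a state with one action, of weight $-1$ in $z$, leading to $q'$.
\item The gadget of an edge $(q,\op{reset}\,z,q')$ is a copy of $\op{Clear}(\{z\},q')$.
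\item The gadget of an edge $(q,\op{dec}\,z,q')$ is a state with two actions. The action $\op{accept}$ has weight $+1$ in $z$ and leads to $q'$. The action $\op{object}$ leads to a state $\op{audit}_z$.
\item The state $\op{audit}_z$ has one action, of weight $+1$ in the three counters other than $z$. It leads to $\op{audit}_z$ or to the entry of the restart gadget.
\end{itemize}

\begin{thm}\label{thm:gap}
The following assertions hold in $\M_{\mathcal C}$, from $q_0$.
\begin{enumerate}
\item[(a)] If $\mathcal C$ halts, some pure finite-memory strategy surely satisfies $\DFW(\lambda)$ for some $\lambda$.
\item[(b)] If $\mathcal C$ does not halt, every strategy satisfies $\BW$ with probability zero.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Take $L$ from Lem.~\ref{lem:prog}(a). In a clearing gadget, the controller pays while some dimension of $I$ has positive debt, and then leaves. At a decrement of $z$, it accepts if the debt of $z$ is positive, and objects otherwise.

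Cut a consistent run at the exits of the restart gadget. Each segment starts in $q_0$ with all debts zero. It first follows an execution of the program, and at each location the debts equal the counter values. It may then stay in some $\op{audit}_z$, and it ends with the restart gadget unless it is infinite. All debts remain bounded by $L$, so the strategy has finite memory.

A clearing gadget is left after at most $L$ payments, hence within $3L+3$ steps. The debt of $\op{aux}$ is zero at its entry and outside clearing gadgets. Each operation therefore takes at most $3L+4$ steps. So while an execution is followed, every debt is zero at least once every $L(3L+4)$ steps. In $\op{audit}_z$, the debt of $z$ is zero throughout, and the other debts reach zero within $L$ steps and stay there. The restart gadget clears all debts within $3L+3$ steps. By Lem.~\ref{lem:debt}, the run is in $\DFW(\lambda)$ for $\lambda=(L+3)(3L+4)$.

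(b) Fix $\lambda$, and let an opponent choose the successors. Start in an arbitrary state, counting debts from zero. Say that the opponent \emph{scores} when some debt is positive at $\lambda$ consecutive positions. We claim that he can force a score within a number $m$ of steps that depends only on $\mathcal C$ and $\lambda$.

In a clearing gadget, he answers $\op{pay}$ with $t_0$ if the debt of $\op{aux}$ is zero, and with $t_2$ otherwise. After a visit to $t_1$, this debt is positive until the controller leaves. So within $\lambda+4$ steps, either the controller leaves the gadget or the opponent scores.

The opponent first steers the play to $q_0$, by choosing the restart gadget at the first location or audit state that he meets. He then proposes the operations of the execution given by Lem.~\ref{lem:prog}(b), until $f$ has value $\lambda$ in that execution. At each location, the debt of every counter is \emph{at least} its value in the execution. This holds at the start, where the values are zero. It is preserved by increments, by accepted decrements, and by resets, however much the controller pays.

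If the controller objects to a decrement of $z$, then the value of $z$ is positive, and so is its debt. The opponent scores by staying in $\op{audit}_z$ for $\lambda$ steps. If the controller never objects and leaves every gadget in time, the debt of $f$ reaches $\lambda$. A debt grows by at most one per step, so it was positive at the last $\lambda$ positions. This proves the claim.

Now fix any strategy, and cut runs into blocks of $m$ steps. Let $\mu>0$ be the least transition probability. Given any history before a block, chance agrees with the opponent throughout the block with probability at least $\mu^m$. Almost surely, infinitely many blocks therefore contain a score, with debts counted from the start of the block. By Lem.~\ref{lem:debt}, the suffix starting at such a block is not in $\DFW(\lambda)$. As $\DFW(\lambda)$ is closed under suffixes, the run has no suffix in $\DFW(\lambda)$. So $\FW(\lambda)$ has probability zero for every $\lambda$, and so does the countable union $\BW$.
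\end{proof}

\begin{cor}\label{cor:undec}
With five dimensions and weights in $\{-1,0,1\}$, the following problems are undecidable, both for $\BW$ and for $\DBW$:
\begin{enumerate}
\item[(a)] the threshold probability problem in MDPs, for any fixed threshold $\alpha\in(0,1]$;
\item[(b)] deciding whether the controller wins a two-player game of perfect information.
\end{enumerate}
\end{cor}
\begin{proof}
We have $\DFW(\lambda)\subseteq\DBW\subseteq\BW$. By Thm.~\ref{thm:gap}, both objectives can be met surely if $\mathcal C$ halts, and have probability zero under every strategy otherwise. This proves (a). In the second case no strategy wins surely, which proves (b) for the game in which the opponent picks successors.

To obtain the edge-weighted games of~\cite{CDRR15}, replace each action by an edge of the same weight to a vertex of the opponent, followed by edges of weight zero. This repeats each debt once, which does not affect the bounded objectives.
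\end{proof}

\section{Limitations and perspectives}\label{sec:concl}

\paragraph{Large windows.}
Both the depth of the recursion~\eqref{eq:rec} and the bit size of the value grow with $\lambda$. Our upper bounds therefore do not cover a window size written in binary.

\paragraph{Stochastic games.}
The approximation scheme relies on the linear program of an MDP. We do not know whether an FPTAS exists when an adversary is present as well as chance.

\paragraph{Few dimensions.}
Bounded window objectives are decidable in games with one dimension~\cite{CDRR15} and undecidable with five. Two, three and four dimensions remain open. Our results also leave open the one-dimensional direct bounded objective in MDPs, which~\cite{BDOR20} relates to random walks.

\paragraph{Tool support.}
The ellipsoid method gives a polynomial bound, but it is unlikely to be fast in practice. One could instead add the rounds of Lem.~\ref{lem:oracle} to an ordinary linear program one at a time. Lem.~\ref{lem:cert} would still certify the result on termination, although we have no polynomial bound on the number of iterations.

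\end{document}
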